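\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Bk{\Bbbk}
\newcommand\BZ{\mathbb Z}
\newcommand\sx{\mathcal X}
\newcommand\sco{\mathcal O}
\newcommand\sR{\mathcal R}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\hR{\widehat R}

\title{Log spin canonical rings via Artinian reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Ruhm, and Zhang bounded the degrees of generators and relations of the log spin canonical ring of a stacky curve, with applications to modular forms of integral weight. We give a short proof of their bounds, using a single Artinian quotient of the ring in every genus. It requires no induction on the signature, no Gr\"obner bases, and no computer calculation. It also shows that two cases in genus one must be added to their list of exceptions.
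\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a discrete subgroup of finite covolume that does not contain $-1$ and whose cusps are regular. Its {\bf ring of modular forms} $\bigoplus_k M_k(\Gamma)$ is the section ring of a square root of the log canonical bundle on the compactified quotient orbifold. Bounding the weights needed to present this ring is therefore a problem about divisors on curves, which can be posed over any perfect field $\Bk$.

A {\bf stacky curve} $\sx$ consists of a smooth projective geometrically connected curve $X$ of genus $g$ and distinct points $P_1,\dots,P_r$ with {\bf stabilizer orders} $e_1,\dots,e_r\ge2$. A {\bf log spin curve} $(\sx,\Delta,L)$ carries in addition an effective divisor $\Delta$ on $X$, of degree $\delta$, and a $\mathbb Q$-divisor $L$ with
\[
2L\sim K_X+\Delta+\sum_{i=1}^r\frac{e_i-1}{e_i}P_i,
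\]
whose coefficients lie in $\frac1{e_i}\BZ$ at $P_i$ and in $\BZ$ elsewhere. Its {\bf signature}, computed over $\overline\Bk$, is $(g;e_1,\dots,e_r;\delta)$. Its {\bf log spin canonical ring} is
\[
R=\bigoplus_{k\ge0}H^0(X,\lfloor kL\rfloor).
\]
We write $L_X=\lfloor L\rfloor$.

The model for results on such rings is the Noether--Petri theorem on canonical curves. Reid \cite[Theorem 3.4]{Reid} treated theta characteristics on ordinary curves, O'Dorney \cite{OD} treated $\mathbb Q$-divisors on $\mathbb P^1$, and Voight and Zureick-Brown \cite{VZB} treated log canonical rings of stacky curves, along with $R$ for effective $L$. Cerchia, Franklin, and O'Dorney \cite{CFO} later studied $\mathbb Q$-divisors in genus one. The bound for a general log spin curve is due to Landesman, Ruhm, and Zhang \cite[Theorem 1.1]{LRZ}. Their proof starts from Reid's theorem and sixteen base cases in genus zero and one, and follows initial ideals through four inductive lemmas. We give a direct proof of their theorem, with its list of exceptions corrected.

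\begin{thm}\label{thm:main}
Let $R$ be the log spin canonical ring of a log spin curve of signature $(g;e_1,\dots,e_r;\delta)$ over a perfect field, and put $e=\max(5,e_1,\dots,e_r)$. Unless the curve appears in Table~\ref{table:exceptions}, the minimal generators of $R$ have degree at most $e$ and its minimal relations have degree at most $2e$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{|c|c||l|}
\hline
$g$ & $L_X$ & Stabilizer orders\\
\hline\hline
$1$ & $L_X\sim0$ & $(3)$, $(5)$, $(7)$, $(3,3)^*$, $(3,5)^*$\\ \hline
$1$ & $L_X\not\sim0$ & $(3)$, $(5)$\\ \hline
$0$ & $\deg L_X=-1$ & $(3,3,5)$, $(3,3,7)$, $(3,3,9)$, $(3,5,5)$,\\
 & & $(3,5,7)$, $(5,5,5)$, $(3,3,3,3)$\\ \hline
\end{tabular}
\medskip
\caption{Exceptional Cases, all with $\delta=0$}
\label{table:exceptions}
\end{table}

\begin{rem}
The two starred cases are not excluded in \cite{LRZ}, but the bounds are false for them, as Examples~\ref{eg:33} and~\ref{eg:35} show. Both rings already occur in Watanabe's classification of graded hypersurfaces \cite[(2-B-4), (2-B-5)]{W14}. Every unstarred case is excluded in \cite{LRZ}. Thus Theorem~\ref{thm:main} proves the original statement in every case in which it is true.
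\end{rem}

The proof divides $R$ by two elements. The first is a form $x$ of degree $3$, or of degree $1$ in one family. Up to finite codimension, $R/xR$ is a product of explicit monomial rings. The second element $f$ is \emph{inhomogeneous}, which allows it to have the appropriate degree on every factor at once. Forms of degree at least $e+2$ then lie in the socle of the Artinian quotient, and this yields the bound on relations. The exceptions occur only when the quotient has length at most $3$.

\begin{rem}
Several ingredients are borrowed. Cutting a graded ring down by a regular sequence is a standard way to study its presentation; see Reid \cite{Reid} and Derksen \cite{Der}. Our treatment of genus zero and one is modeled on Laufer's theory of minimally elliptic singularities \cite{Lau}, where small invariants likewise single out the hypersurfaces. Lemma~\ref{lem:socle} is a form of the known fact that Gorenstein Burch rings are hypersurfaces \cite{DKT}. The coordinates in Lemma~\ref{lem:section} come from the lattice basis used to raise stabilizer orders in \cite[Subsection 4.2]{LRZ}, following \cite{VZB}. None of these results is assumed. Beyond textbook facts on curves and commutative algebra, we quote only Theorem~\ref{thm:gorenstein}.
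\end{rem}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:examples} gives examples. The reduction is carried out in Section~\ref{sec:reduction}. Sections~\ref{sec:high}, \ref{sec:one}, and~\ref{sec:zero} deduce Theorem~\ref{thm:main} for $g\ge2$, $g=1$, and $g=0$, and Section~\ref{sec:further} poses two questions.

\section{Background}\label{sec:background}

Over a perfect field, the formation of $R$ commutes with extension to the algebraic closure, and this extension does not change the degrees of minimal generators and relations. So we take $\Bk$ algebraically closed, of any characteristic. We write $\hR=\prod_kR_k$ for the completion of $R$, and $\fm$ for the ideal of elements with zero constant term in either ring.

\subsection{The Divisors $\lfloor kL\rfloor$}

If $L$ has coefficient $a/e_i$ at $P_i$, then $2a\equiv-1\pmod{e_i}$. Hence each $e_i$ is odd and
\[
L=L_X+\sum_{i=1}^r\frac{e_i-1}{2e_i}P_i,\qquad 2L_X\sim K_X+\Delta .
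\]
In particular $\deg L_X=g-1+\delta/2$, and $\delta$ is even.

If $\deg L<0$, then $R=\Bk$. If $\deg L=0$, then either $r=0$ and $2L\sim0$, or the signature is $(0;3,3,3;0)$ and $3L\sim0$. In both cases $R$ is a polynomial ring in one variable of degree at most $3$. Theorem~\ref{thm:main} holds for these rings, so \emph{from now on we assume $\deg L>0$}.

Put $D_k=\lfloor kL\rfloor$ for $k\in\BZ$, and $E=P_1+\dots+P_r$. Zeros of an element of $R_k$ always mean its zeros as a section of $\sco(D_k)$. We have
\begin{equation}\label{eq:floors}
\begin{gathered}
D_1=L_X,\qquad D_2=2L_X,\qquad D_3=3L_X+E,\qquad D_4=4L_X+E,\\
D_5=D_2+D_3+\sum_{e_i\ge5}P_i,\qquad D_6=2D_3.
\end{gathered}
\end{equation}
The identity $\lfloor a/e_i\rfloor+\lfloor(e_i-1-a)/e_i\rfloor=0$ for $a\in\BZ$ gives $D_k+D_{2-k}=D_2$. By Serre duality, $h^1(D_k)=h^0(D_{2-k}-\Delta)$. Therefore
\begin{equation}\label{eq:vanishing}
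h^1(D_k)=0\ \text{ for }k\ge3,\qquad
h^1(D_2)=\begin{cases}1&\text{if }\delta=0,\\0&\text{if }\delta>0.\end{cases}
\end{equation}
Recall that a divisor of degree at least $2g$ is basepoint-free, as is $K_X$ for $g\ge1$. Since $\delta\neq1$, it follows that $D_2$ is basepoint-free for $g\ge1$.

\subsection{The Gorenstein Property}

The {\bf socle} of an Artinian local ring $(A,\fm_A)$ is the annihilator of $\fm_A$. The ring is {\bf Gorenstein} if its socle is one-dimensional, and then every nonzero ideal contains the socle.

\begin{thm}[{Demazure \cite{Dem}; Watanabe \cite[Theorem 2.8, Corollary 2.9]{W81}}]\label{thm:gorenstein}
Let $D$ be a $\mathbb Q$-divisor of positive degree on $X$, whose coefficient at each point $P$ has denominator $q_P$ in lowest terms. Then $\bigoplus_{k\ge0}H^0(X,\lfloor kD\rfloor)$ is a finitely generated normal domain of dimension two. It is Gorenstein with $a$-invariant $a$ if and only if $aD\sim K_X+\sum_P(1-1/q_P)P$.
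\end{thm}

So when $\delta=0$, the ring $R$ is Gorenstein with $a$-invariant $2$. We use three standard consequences, valid for $\delta=0$; see \cite{GW} for the $a$-invariant.
\begin{enumerate}
\item[(G1)] The quotient of $\hR$ by a regular sequence of length two is Artinian Gorenstein.
\item[(G2)] If the sequence is homogeneous of degrees $a_1,a_2$, the socle of the quotient is its piece of degree $a_1+a_2+2$.
\item[(G3)] If $R$ has exactly three minimal generators, of degrees $a_1,a_2,a_3$, then it has one minimal relation, of degree $a_1+a_2+a_3+2$.
\end{enumerate}

\section{Examples}\label{sec:examples}

The first two examples are the starred cases of Table~\ref{table:exceptions}, and the third previews the method. The proof of Theorem~\ref{thm:main} does not depend on them.

\begin{example}\label{eg:33}
Let $g=1$, $\Delta=0$, and $L=\frac13P_1+\frac13P_2$, so $e=5$. The spaces $R_1,\dots,R_6$ have dimensions $1,1,2,2,2,4$. Hence everything of degree at most $5$ is generated by some $x\in R_1$ and $y\in R_3$. The three monomials $x^6,x^3y,y^2$ cannot span $R_6$, so $R$ needs a generator of degree $6>e$. This ring is a base case in \cite[Subsection 6.1]{LRZ}, where its generators are recorded as having degrees $1,3,3$.
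\end{example}

\begin{example}\label{eg:35}
Let $g=1$, $\Delta=0$, and $L=\frac13P_1+\frac25P_2$, so again $e=5$. The spaces $R_1,\dots,R_5$ have dimensions $1,1,2,2,3$, so the minimal generators of degree at most $5$ have degrees $1,3,5$. Corollary~\ref{cor:low} will show that there are no others. By (G3), the relation has degree $11>2e$.
\end{example}

\begin{example}
In signature $(0;3,7,7;0)$, the space $R_3$ is spanned by one form $x$. Lemma~\ref{lem:section} embeds $R/xR$ in the product of two copies of $\Bk[u,w]/(w^2)$, where $\deg u=7$ and $\deg w=-2$. In positive degrees the image misses just one dimension, in degree $5$. Dividing by $f=(u,u)$ leaves one basis element in each of the degrees $0,5,7,12$. So only the socle survives above degree $e=7$.
\end{example}

\section{Reduction Lemmas}\label{sec:reduction}

We first show how to read the bounds from an Artinian quotient of $\hR$, and then construct a suitable quotient.

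\subsection{A Criterion for the Bounds}

\begin{lem}\label{lem:socle}
Let $(S,\fn)$ be a local ring, and let $A=S/J$ be Artinian Gorenstein with $\fm_A$ not principal. If $s\in S$ maps into the socle of $A$, then $\fn s\subseteq\fn J$.
\end{lem}

\begin{proof}
Let $v\in\fn$. The annihilator of $v$ in $A$ has the same length as $A/vA$, which is at least $2$. So there is $a\in S$ with $va\in J$ whose image is not in the socle. The ideal $a\fm_A$ is nonzero and hence contains the socle, so $s-ab\in J$ for some $b\in\fn$. Then $vs=v(s-ab)+b(va)\in\fn J$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $x,f\in R_1\oplus\dots\oplus R_e$ form a regular sequence in $\hR$, and put $A=\hR/(x,f)$. If $\delta>0$, let $N=0$. If $\delta=0$, let $N$ be the socle of $A$, and assume $\dim_\Bk A\ge3$.
\begin{enumerate}
\item[(a)] If $k>e$ and $R_k$ maps into $N$, then $R$ has no minimal generator of degree $k$.
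\item[(b)] Suppose $R$ is generated in degree at most $e$, and $R_k$ maps into $N$ for all $k\ge e+2$. If $\delta>0$, or if $\fm_A$ is not principal, then the minimal relations of $R$ have degree at most $2e$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Part (a):} We have $N\subseteq\fm_A^2$. Indeed, if $\delta=0$, then $A$ is Gorenstein by (G1), and $\fm_A^2\ne0$ because $\fm_A$ is too large to be the socle. Hence $R_k\subseteq\fm^2+\Bk x+\Bk f$. Taking components of degree $k$ gives $R_k\subseteq\fm^2$.

{\bf Part (b):} Write $\hR=S/I$, where $(S,\fn)$ is the weighted power series ring on a minimal set of homogeneous generators. Lift $x,f$ to $\tilde x,\tilde f\in\fn$, and put $J=I+(\tilde x,\tilde f)$.

Write a monomial of degree $k>2e$ as $vs$, where $v$ is a variable of least degree dividing it. Then $\deg s\ge e+2$. This is clear if $\deg v<e$, and otherwise all its variables have degree $e$, so that $k\ge3e$. Thus $s$ maps into $N$. It follows that $vs\in\fn J$, immediately if $\delta>0$ and by Lemma~\ref{lem:socle} if $\delta=0$. Every relation of degree $k>2e$ therefore lies in
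\[
I\cap\fn J\subseteq\fn I+\bigl(I\cap(\tilde x,\tilde f)\bigr).
\]
Finally, $I\cap(\tilde x,\tilde f)\subseteq\fn I$. Indeed, if $a\tilde x+b\tilde f\in I$, then regularity of $x,f$ gives $(a,b)\equiv(-p\tilde f,p\tilde x)\pmod I$ for some $p\in S$, whence $a\tilde x+b\tilde f\in\tilde xI+\tilde fI$. So every relation of degree $k>2e$ lies in $\fn I$, and is generated by relations of lower degree.
\end{proof}

\subsection{Dividing by the First Element}

Define
\[
d=\begin{cases}1&\text{if $g=1$ and $L_X\sim0$,}\\3&\text{otherwise,}\end{cases}
\qquad
c=\begin{cases}3&\text{if }g=0,\\2&\text{if }g\ge1,\end{cases}
\qquad m_i=\frac{e_i-d}2.
\]

\begin{lem}\label{lem:xy}
There are nonzero $x\in R_d$ and $y\in R_c$ such that the divisor of zeros $Z$ of $x$ contains no $P_i$, and $y$ vanishes at no point of $Z$.
\end{lem}

\begin{proof}
If $d=1$, then $D_1\sim0$ and any nonzero $x$ will do. Let $d=3$. If $\deg D_3=3g-3+3\delta/2+r$ is at least $2g$, take $x$ general. Otherwise $\delta=0$ and $g+r\le2$, so $\deg L>0$ forces $(g,r)=(2,0)$ or $(1,1)$. Then $\dim R_3=2g-2+r>0$, and any nonzero $x$ will do: in the first case there is no $P_i$, and in the second $D_3-P_1\sim L_X\not\sim0$ has degree $0$, hence no sections.

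A general $y$ works because $D_c$ is basepoint-free. For $g=0$, this follows from $R_3\ne0$.
\end{proof}

Fix such $x$ and $y$. Put $T=\hR/x\hR$ and
\[
C=\sco_Z[[t]]\times\prod_{i=1}^r\Bk[[u_i,w_i]]/(w_i^{m_i}),
\qquad \deg t=1,\quad\deg u_i=e_i,\quad\deg w_i=-2 .
\]
Here $\sco_Z$ is the coordinate ring of the finite scheme $Z$, placed in degree $0$. A factor with $Z=0$ or $m_i=0$ is the zero ring. Both $T$ and $C$ are the products of their graded pieces $T_k$ and $C_k$. A nonzero monomial $u_i^aw_i^b$ has $0\le2b\le e_i-d-2$, so
\begin{equation}\label{eq:degrees}
(a-1)e_i+d+2\ \le\ \deg(u_i^aw_i^b)\ \le\ ae_i .
\end{equation}

\begin{lem}\label{lem:section}
There is a degree-preserving inclusion of rings $T\subseteq C$ such that $\dim C_k/T_k\le h^1(D_{k-d})$ for all $k\ge0$.
\end{lem}

\begin{proof}
Consider the sheaf of graded rings $\sR=\bigoplus_{k\in\BZ}\sco(D_k)$. The quotient $\sR/x\sR$ is supported on $Z+E$, and we compute its stalks. Let $t$ be a rational section of $\sco(L_X)$ that generates it at each point of $Z+E$. Near $Z$ we have $\sR=\sco_X[t^{\pm1}]$, so the points of $Z$ contribute $\sco_Z[t^{\pm1}]$.

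At $P_i$, choose a uniformizer $z$ and set
\[
u_i=t^{e_i}z^{-(e_i-1)/2},\qquad w_i=t^{-2}z .
\]
This change of monomials is invertible:
\[
t^kz^{-j}=u_i^aw_i^b,\qquad\text{where } a=k-2j,\quad b=k(e_i-1)/2-je_i .
\]
By the definition of $D_k$, this monomial lies in the stalk of $\sR$ exactly when $b\ge0$. Since $x$ does not vanish at $P_i$, it is a unit of $\sco_{X,P_i}$ times $t^dz^{-(d-1)/2}=u_iw_i^{m_i}$. So the monomial lies in the stalk of $x\sR$ exactly when $b\ge m_i$. In each degree both stalks are generated over $\sco_{X,P_i}$ by a single monomial, so the monomials with $0\le b<m_i$ form a $\Bk$-basis of the quotient. Thus $P_i$ contributes $\Bk[u_i^{\pm1},w_i]/(w_i^{m_i})$.

No negative power of $t$ or $u_i$ occurs in degree $k\ge0$. Hence the global sections of $\sR/x\sR$ in that degree are $C_k$, compatibly with multiplication. The lemma follows from the cohomology sequence
\[
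0\longrightarrow R_{k-d}\overset{x}{\longrightarrow}R_k\longrightarrow C_k\longrightarrow H^1(X,D_{k-d}).\qedhere
\]
\end{proof}

\subsection{Dividing by the Second Element}

Put
\[
\ell=c\deg Z+\sum_{i=1}^rm_i .
\]
Throughout this subsection, assume that $\delta>0$ or $\ell\ge3$. A tuple such as $(t^c,u_1,\dots,u_r)$ denotes a single element of the product $C$.

\begin{lem}\label{lem:f}
There is $f\in y+(R_3\oplus\dots\oplus R_e)$ whose image in $C$ is a unit times $(t^c,u_1,\dots,u_r)$.
\end{lem}

\begin{proof}
First we find $q\in R_{d+2}$ vanishing at no $P_i$ with $m_i=1$. If there is no such point, take $q=0$. Otherwise \eqref{eq:floors} gives
\[
\deg D_{d+2}=2g-2+\delta+\deg Z+\#\{i:m_i\ge1\}\ge2g,
\]
since the inequality could fail only for $\delta=0$ and $\ell=1$. So a general $q$ works.

If $m_i\ge2$, then $e_i-d\ge4$, so $T_{e_i}=C_{e_i}$ by Lemma~\ref{lem:section} and \eqref{eq:vanishing}. Choose $f_i\in R_{e_i}$ mapping to $u_i$ in the factor at $P_i$ and to $0$ in all other factors. Set
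\[
f=y+q+\sum_{m_i\ge2}f_i .
\]
In $\sco_Z[[t]]$, the lowest term of $f$ comes from $y$, because $c<d+2$, and this term is a unit times $t^c$. In a factor with $m_i\ge1$, the inequalities \eqref{eq:degrees} show that $y$ maps to $0$ and $q$ maps to $\lambda_iu_iw_i^{m_i-1}$ for some $\lambda_i\in\Bk$. If $m_i=1$, then $f$ maps to $\lambda_iu_i$, and $\lambda_i\ne0$ by the choice of $q$. If $m_i\ge2$, then $f$ maps to $u_i(1+\lambda_iw_i^{m_i-1})$.
\end{proof}

Fix such an $f$, and define $A=\hR/(x,f)$ and $N$ as in Lemma~\ref{lem:criterion}.

\begin{prop}\label{prop:key}
The sequence $x,f$ is regular in $\hR$, and $\dim_\Bk A=\ell$. Moreover:
\begin{enumerate}
\item[(a)] $R_k$ maps into $N$ for every $k>e$, except possibly for $k=6$ when $g\ge2$.
\item[(b)] If $g\le1$ and $\delta=0$, then $\fm_A^2\subseteq N$.
\end{enumerate}
\end{prop}

\subsubsection*{Idea of Proof:}
A form of large degree is visibly divisible by $f$ in $C$. The only obstruction to the quotient lying in $T$ is $H^1(X,D_2)$, which has dimension at most one.

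\begin{proof}
The homogeneous element $x$ is a nonzerodivisor on $\hR$. By Lemma~\ref{lem:f}, $f$ is a nonzerodivisor on $C$, hence on $T$. The space $C/T$ is finite-dimensional by Lemma~\ref{lem:section} and \eqref{eq:vanishing}, so the snake lemma gives $\dim T/fT=\dim C/fC=\ell$.

Let $n=6$ if $g\le1$ and $n=7$ if $g\ge2$. Consider the principal ideals
\[
W=(t^{n-c},u_1,\dots,u_r)\,C,\qquad fW=(t^n,u_1^2,\dots,u_r^2)\,C .
\]
We claim that
\begin{equation}\label{eq:claim}
T\cap fW\text{ maps into }N\subseteq T/fT.
\end{equation}
By \eqref{eq:degrees}, if $W_k\ne0$ then $k-d\ge2$, with two possible exceptions coming from the factor $\sco_Z[[t]]$:
\begin{itemize}
\item $g=0$ and $k-d\in\{0,1\}$;
\item $g=1$, $L_X\not\sim0$, and $k-d=1$.
\end{itemize}
In both, $h^1(D_{k-d})=0$: in the first $\deg D_{k-d}\ge-1$, and in the second $D_1$ is a nontrivial class of nonnegative degree. So Lemma~\ref{lem:section} and \eqref{eq:vanishing} show that the $T$-module $W/(W\cap T)$ has dimension at most $h^1(D_2)$ over $\Bk$. If $\delta>0$, this gives $fW\subseteq fT$. If $\delta=0$, it gives $\fm W\subseteq T$, and hence $\fm fW\subseteq fT$. This proves \eqref{eq:claim}.

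{\bf Part (a):} The degrees in question satisfy $k\ge n$ and $k>e_i$ for all $i$. By \eqref{eq:degrees}, every monomial $u_i^aw_i^b$ of degree $k$ has $a\ge2$. So $T_k\subseteq fW$, and \eqref{eq:claim} applies.

{\bf Part (b):} If $g=0$, then $R_1=R_2=0$. If $g=1$, then $R_1$ is $0$ or $\Bk x$, and $R_2=\Bk y$. Since $f-y$ has components only in degrees at least $3$, in either case $\fm_A$ is generated by the images of forms of degree at least $3$. By \eqref{eq:degrees}, such forms map into $(t^3,u_1,\dots,u_r)\,C$. The product of any two therefore maps into $fW$, and \eqref{eq:claim} applies.
\end{proof}

\begin{cor}\label{cor:low}
Let $g\le1$. If $\delta>0$ or $\ell\ge3$, then $R$ is generated in degree at most $e$. If $\delta>0$ or $\ell\ge4$, then its minimal relations have degree at most $2e$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:criterion} and Proposition~\ref{prop:key}(a). When $\delta=0$ and $\ell\ge4$, Proposition~\ref{prop:key}(b) gives $\dim\fm_A/\fm_A^2\ge\ell-2\ge2$, so $\fm_A$ is not principal.
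\end{proof}

\section{Genus At Least Two}\label{sec:high}

Proposition~\ref{prop:key} leaves open the possibility of a generator in degree $6$. We rule it out with Castelnuovo's basepoint-free pencil trick.

\begin{lem}\label{lem:six}
If $g\ge2$, then $R_6\subseteq\fm^2$.
\end{lem}

\begin{proof}
Since $\deg3L_X>2g-2$, the restriction $R_3\to H^0(\sco_E(D_3))$ is surjective. As $D_6=2D_3$ and $x$ vanishes nowhere on $E$, we obtain
\[
R_6=xR_3+H^0(X,D_6-E).
\]
Choose $y_1,y_2\in R_2$ with no common zero. By \eqref{eq:floors} they give an exact sequence
\[
0\longrightarrow\sco(K_X+\Delta+E)\longrightarrow\sco(D_4)^{\oplus2}\longrightarrow\sco(D_6-E)\longrightarrow0 .
\]
If $\Delta+E\ne0$, the first sheaf has no $H^1$, so $H^0(X,D_6-E)=y_1R_4+y_2R_4$ and we are done.

If $\Delta=E=0$, then $y_1,y_2$ is a regular sequence, and by (G2) the degree $6$ piece of $R/(y_1,y_2)$ is its socle. A nonzero form of least odd degree has degree $1$ or $3$, and it remains nonzero in this quotient. Its product with some form of positive degree therefore spans the socle. Hence $R_6\subseteq\fm^2$.
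\end{proof}

\begin{thm}\label{thm:high}
Theorem~\ref{thm:main} holds for $g\ge2$.
\end{thm}

\begin{proof}
Here $\ell\ge2\deg D_3\ge6$. By Proposition~\ref{prop:key}(a), Lemma~\ref{lem:criterion}(a), and Lemma~\ref{lem:six}, $R$ is generated in degree at most $e$. Since $e+2\ge7$, Lemma~\ref{lem:criterion}(b) bounds the relations unless $\delta=0$ and $\fm_A$ is principal.

In that case $R$ has at most three minimal generators. With two there are no relations, so suppose there are three, of degrees $a_1\le a_2\le a_3\le e$. From $\dim R_2=g\ge2$ we get $a_2\le2$, and from $R_3\ne0$ we get $a_1=1$ or $a_3=3$. By (G3), the relation has degree at most $\max(e+5,9)\le2e$.
\end{proof}

\section{Genus One}\label{sec:one}

\begin{thm}\label{thm:one}
Theorem~\ref{thm:main} holds for $g=1$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:low}, we need only consider $\delta=0$ and $\ell\le3$. Then $r\ge1$, because $\deg L>0$.

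\smallskip\noindent{\sf Case 1: $L_X\not\sim0$.}
Here $d=3$ and $\deg Z=r$, so $\ell=\sum(e_i+1)/2$. The orders with $\ell\le3$ are $(3)$ and $(5)$, and both are in Table~\ref{table:exceptions}.

\smallskip\noindent{\sf Case 2: $L_X\sim0$.}
Here $d=1$ and $Z=0$, so $\ell=\sum(e_i-1)/2$. The orders with $\ell\le3$ are the five in Table~\ref{table:exceptions} and $(3,3,3)$. For the latter $\ell=3$, so $R$ is generated in degree at most $5$ by Corollary~\ref{cor:low}. The spaces $R_1,\dots,R_5$ have dimensions $1,1,3,3,3$, so the minimal generators have degrees $1,3,3$. By (G3), the relation has degree $9\le2e$.
\end{proof}

\section{Genus Zero}\label{sec:zero}

\begin{thm}\label{thm:zero}
Theorem~\ref{thm:main} holds for $g=0$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:low}, we again need only consider $\delta=0$ and $\ell\le3$. Since $\deg L>0$, we have $r\ge3$ and the orders are not $(3,3,3)$. Here $\deg Z=r-3$, so
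\[
\ell=3(r-3)+\sum_{i=1}^r\frac{e_i-3}2 .
\]
Thus either the orders are $(3,3,3,3)$, or $r=3$ and the nonzero numbers $(e_i-3)/2$ form one of the six partitions of $1$, $2$, or $3$. These are the seven entries of Table~\ref{table:exceptions} with $g=0$.
\end{proof}

Theorems~\ref{thm:high}, \ref{thm:one}, and~\ref{thm:zero} together prove Theorem~\ref{thm:main}.

\section{Further Research}\label{sec:further}

The induction in \cite{LRZ} also describes initial ideals of relations, while the argument here bounds only their degrees.

\begin{question}
Can a Gr\"obner basis for the relations of $R$ be read from the inclusion $T\subseteq C$?
\end{question}

Landesman, Ruhm, and Zhang \cite[Section 8]{LRZ} ask for degree bounds for higher roots of the canonical divisor. Theorem~\ref{thm:gorenstein} and Lemma~\ref{lem:socle} still apply to these rings, but the inequalities \eqref{eq:degrees} would need a replacement.

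\begin{question}
Is there an analogue of Proposition~\ref{prop:key} for an $n$th root of the canonical divisor of a stacky curve when $n\ge3$?
\end{question}

\end{document}
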